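# Propositional Dynamic Logic with Lockstep Programs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We classify the extensions of Propositional Dynamic Logic by a single program $\{b_1^n b_2^n\cdots b_k^n \mid n\ge 0\}$, where $b_1\cdots b_k$ is an arbitrary word. Suppose this word consists of $r$ maximal blocks of equal letters. If its first letter reappears in a later block, satisfiability is $\Sigma^1_1$-complete. Otherwise it is complete for $\min(r,4)$-EXPTIME.

In particular, the logic with $a^nb^nc^n$, which Harel and Raz proved decidable in 1993, is 3EXPTIME-complete. The logic with $a^nb^nc^nd^n$ is decidable and 4EXPTIME-complete, and further letters do not raise the complexity. The logic with $a^nb^na^n$ is highly undecidable.

## 1 Introduction

Propositional Dynamic Logic (PDL) describes the behaviour of regular programs and has an EXPTIME-complete satisfiability problem [6, 18]. Regular programs cannot count, so PDL cannot refer to the executions in which several loops are traversed equally often.

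The obvious remedy is to add one non-regular program. Its effect is notoriously hard to predict [9, Ch. 9]. The program $a^nba^n$ makes the logic highly undecidable [11], whereas $a^nb^n$ keeps it decidable [14]. Harel and Raz [12] confirmed a conjecture from 1983 by proving that even the non-context-free program $a^nb^nc^n$ keeps it decidable.

The context-free example $a^nb^n$ has since been explained by the theory of visibly pushdown programs [16]. That theory does not reach three loops. To our knowledge, the exact complexity of PDL with $a^nb^nc^n$ has remained open, and no criterion was known that tells which sequences of equally long loops can be added safely.

We answer both questions. Decidability depends only on whether the action of the first loop is used again after a different action. In the decidable cases, the second, third and fourth loops each cost one exponential, and all later loops are free.

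The upper bounds come from a game in which a stack of order at most three records the outstanding box formulas. For the lower bounds, we use the second loop to read the first one backwards, and the third and fourth loops to run a Turing machine. Running two machines in succession produces periods whose least common multiple is triply exponential. If the first action recurs, the construction can be applied to itself, and this yields undecidability.

Sect. 2 defines the logics and Sect. 3 reviews earlier work. Sect. 4 states the classification and proves the upper bounds. Sect. 5 and 6 prove the lower bounds and undecidability, and Sect. 7 lists some remaining questions.

## 2 PDL with Lockstep Programs

Let $\Sigma$ be a finite set of actions and $L\subseteq\Sigma^*$. Formulas and programs of PDL[$L$] are given by

$$\varphi ::= p \mid \neg\varphi \mid \varphi\wedge\varphi \mid \langle\pi\rangle\varphi, \qquad \pi ::= a \mid L \mid \varphi? \mid \pi;\pi \mid \pi\cup\pi \mid \pi^*,$$

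where $p$ is a proposition and $a\in\Sigma$. They are interpreted over labelled transition systems as usual. The program $L$ relates $s$ to $t$ if some path from $s$ to $t$ spells a word of $L$. We use the abbreviations $[\pi]\varphi$, $\pi^+$, $\pi^k$ and $\mathtt{tt}$, and often omit the semicolon.

Write a non-empty word as $w=a_1^{\alpha_1}\cdots a_r^{\alpha_r}$ with $\alpha_i\ge1$ and $a_i\ne a_{i+1}$. Its *lockstep program* is

$$L_w=\{w(n)\mid n\ge0\},\qquad\text{where } w(n)=a_1^{\alpha_1n}\cdots a_r^{\alpha_rn}.$$

We call $w$ *returning* if $a_h=a_1$ for some $h>1$. In that case $h\ge3$. Throughout, $w$ is fixed and $\rho=\min(r,4)$. We write $\exp_0(x)=x$ and $\exp_{k+1}(x)=2^{\exp_k(x)}$.

*Example.* Let $a$, $b$ and $c$ stand for accepting, processing and acknowledging a job. The formula $[\Sigma^*](\mathit{idle}\to[L_{abc}]\mathit{idle})$ says that an idle server is idle again after it has handled a batch of any size.

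Now consider $[a^*](p\to[L_{ab}]q)$. If we follow an $a$-path and then turn into a $b$-path, $q$ must hold $n$ steps after the turn whenever $p$ held $n$ steps before it. Thus the $b$-path reflects the $a$-path. All our lower bounds use this effect.

## 3 Related Formalisms

Harel, Pnueli and Stavi [11] began the study of non-regular PDL. Besides $a^nba^n$, they showed that $a^nb^n$ and $b^na^n$ together cause undecidability. Harel and Paterson [10] obtained undecidability for the one-letter program $a^{2^n}$.

On the positive side, Koren and Pnueli [14] treated $a^nb^n$. Harel and Raz [12] treated simple-minded pushdown automata and deterministic stack automata whose words begin with a fresh letter. They combined the two methods to handle $a^nb^nc^n$.

Löding, Lutz and Serre [16] proved that PDL with visibly pushdown programs is 2EXPTIME-complete, with hardness already for weak fragments. This includes the upper bound for $a^nb^n$. Our contribution therefore concerns $r\ge3$, although the proofs also cover $r=2$. A decidable fixpoint extension of their logic is given in [3]. Multi-stack programs [7], self-loop tests and nominals [2] lead to undecidability.

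Several of our techniques have precedents. The game in Sect. 4 is a focus game in the sense of [15]. Axelsson et al. [1] evaluate formulas annotated with automata by pushdown Büchi games. They also prove hardness by stacking the configurations of an alternating computation and counting back to the matching cell. Sect. 5 follows that scheme, but has to measure the distance with one fixed program. Sect. 6 uses Jeż's idea [13] of defining geometric progressions recursively by sums and intersections. It places a grid on sums of two powers, as in [10].

We rely on the following results.

**Theorem 3.1.**

1. *Satisfiability for PDL is EXPTIME-complete [6, 18].*
2. *For fixed $k\ge1$, Büchi games on order-$k$ pushdown systems of size $m$ can be solved in time $\exp_k(m^{O(1)})$ [19, 4].*
3. *Alternating space $\exp_k(n^{O(1)})$ equals $(k+1)$-EXPTIME [5].*
4. *The following problem is $\Sigma^1_1$-complete [8]. Given a finite set $\Theta$, relations $H,V\subseteq\Theta^2$ and $\theta_0\in\Theta$, is there $\tau:\mathbb N^2\to\Theta$ such that $(\tau(i,j),\tau(i+1,j))\in H$ and $(\tau(i,j),\tau(i,j+1))\in V$ for all $i,j$, and $\tau(i,0)=\theta_0$ for infinitely many $i$?*
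5. *$\mathrm{lcm}(1,\dots,P)\ge2^P$ for $P\ge7$ [17].*

## 4 Satisfiability

The table shows the class for which satisfiability of PDL[$L_w$] is complete.

| | $r=1$ | $r=2$ | $r=3$ | $r\ge4$ |
|---|---|---|---|---|
| $w$ not returning | EXPTIME | 2EXPTIME | 3EXPTIME | 4EXPTIME |
| $w$ returning | – | – | $\Sigma^1_1$ | $\Sigma^1_1$ |

**Theorem 4.1.** *Satisfiability for* PDL[$L_w$] *is $\Sigma^1_1$-complete if $w$ is returning, and $\rho$-EXPTIME-complete otherwise.*

For $r=1$ the program $L_w$ is regular and Thm. 3.1(1) applies. From now on $r\ge2$. The theorem is the conjunction of Thm. 4.2, 5.1 and 6.1.

**Theorem 4.2.** *If $w$ is not returning, satisfiability for* PDL[$L_w$] *is in $\rho$-EXPTIME.*

We define a game for the input formula $\varphi$, prove it correct, and then implement it with a higher-order stack.

Let $L=\{w(n)\mid n\ge1\}$ and replace $L_w$ by $L\cup\mathtt{tt}?$. For each subformula $\langle\pi\rangle\psi$, turn $\pi$ into an $\varepsilon$-free finite automaton whose letters are actions, tests and the symbol $L$. Write $\langle q\rangle\psi$ for the formula obtained by starting this automaton in state $q$. We identify $\langle\pi\rangle\psi$ with the case where $q$ is the initial state. Let $\mathit{cl}$ consist of these formulas and all subformulas of $\varphi$, including those inside tests.

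A *type* is a set $t\subseteq\mathit{cl}$ that respects $\neg$ and $\wedge$ and contains $\langle q\rangle\psi$ in each of the following cases:

- $q$ is final and $\psi\in t$;
- there is a transition $q\xrightarrow{\chi?}q'$ with $\chi\in t$ and $\langle q'\rangle\psi\in t$.

For $x\in\Sigma\cup\{L\}$, write $t\rhd_xt'$ if $\langle q'\rangle\psi\in t'$ and $q\xrightarrow{x}q'$ always imply $\langle q\rangle\psi\in t$. A *history* is a sequence $t_0b_1t_1\cdots b_mt_m$ of types and actions such that

- $\varphi\in t_0$,
- $t_{j-1}\rhd_{b_j}t_j$ for all $j$, and
- $t_i\rhd_Lt_j$ whenever $b_{i+1}\cdots b_j\in L$.

A position of the game consists of a history and a *focus*. The focus is empty, a formula $\langle q\rangle\psi$, or a pair $(\langle q\rangle\psi,i)$. A pair records an $L$-step that began at position $i$ of the history.

Eve starts by choosing $t_0$, and the focus is initially empty. In each round, Adam either keeps a non-empty focus or *resets* the focus to some $\langle q\rangle\psi\in t_m$. Then Eve moves. If the focus is $\langle q\rangle\psi$, she may

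1. empty the focus, if $q$ is final and $\psi\in t_m$;
2. choose $q\xrightarrow{\chi?}q'$ with $\chi,\langle q'\rangle\psi\in t_m$, and focus on $\langle q'\rangle\psi$;
3. choose $q\xrightarrow{b}q'$ with $b\in\Sigma$, extend the history by $b\,t$ with $\langle q'\rangle\psi\in t$, and focus on $\langle q'\rangle\psi$; or
4. choose $q\xrightarrow{L}q'$ and focus on $(\langle q'\rangle\psi,m)$.

If the focus is $(\langle q\rangle\psi,i)$, she may

5. extend the history by one step and keep the focus; or
6. focus on $\langle q\rangle\psi$, if $b_{i+1}\cdots b_m\in L$ and $\langle q\rangle\psi\in t_m$.

Every extension must again be a history. A player who cannot move loses. Eve wins an infinite play iff it contains infinitely many resets.

**Lemma 4.3.** *The formula $\varphi$ is satisfiable iff Eve has a winning strategy.*

*Proof.* Given a model, Eve walks through it and announces the set of formulas of $\mathit{cl}$ that hold at each state. The resulting sequences are histories. After a reset she fixes a finite witness for the chosen formula and follows it. Unless Adam resets again, she eventually empties the focus. Hence she wins.

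Conversely, fix a winning strategy. Take as states the histories that occur at the start of a round in a play consistent with it. Put a $b$-edge from a state $h$ to each state of the form $h\,b\,t$. A proposition holds at $h$ if it belongs to the last type of $h$.

We show by induction on subformulas that every formula of $\mathit{cl}$ holds at $h$ iff it belongs to this last type. The Boolean cases are clear. Consider $\langle q\rangle\psi$, and assume the claim for $\psi$ and for the tests of the automaton.

If the formula holds at $h$, traverse a witnessing run backwards. The conditions on types and histories put the appropriate formula $\langle q'\rangle\psi$ into the type at each step. This ends with $\langle q\rangle\psi$ at $h$.

If the formula belongs to the last type of $h$, take a consistent play that reaches $h$ at the start of a round. Let Adam reset to this formula and then keep the focus as long as he can. Since Eve wins, she eventually empties the focus, and her moves describe a witness. □

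Recall that a 1-stack is an ordinary stack, and a $(k+1)$-stack is a stack of $k$-stacks. For $k\ge2$, $\mathit{push}_k$ duplicates the topmost $(k-1)$-stack and $\mathit{pop}_k$ removes it.

**Lemma 4.4.** *If $w$ is not returning, the game can be presented in exponential time as a Büchi game on a pushdown system of order $\rho-1$.*

*Proof.* The control state holds the current type and the formula in focus. It also records whether the focus is a pair and, if so, whether its index is $m$.

Call $i$ a *source* of $m$ if $b_{i+1}\cdots b_m\in L$. Call $j$ *starred* if the step from $j$ to $j+1$ was made while the focus had index $j$. If the present focus has index $i<m$, then $i$ is the last starred position. To enforce the rules, it therefore suffices to determine after each action whether there is a source, what its type is, and whether it is the last starred position. Eve chooses the action first and the new type afterwards.

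If $a_1$ has not occurred, there is no source. Otherwise write $b_1\cdots b_m=u\,a_1^\ell z$, where $z$ contains no $a_1$ and $\ell$ is maximal. The letter $a_1$ occurs only in the first block of $w$. Hence $m$ has a source iff

$$z=a_2^{\alpha_2n}\cdots a_r^{\alpha_rn}\quad\text{for some } n\ge1\text{ with }\alpha_1n\le\ell.$$

The source is then unique and equals $m-|z|-\alpha_1n$. The system checks this condition as follows.

- *Block 1.* At the start of each run of $a_1$, push a marker $\bot$. For each $a_1$ leaving a position $j$, push an entry containing $t_j$ and whether $j$ is starred.

- *Block 2.* If $r\ge3$, first push a marker $\$$. After every $\alpha_2$ letters, do the following. If $r\ge3$, perform $\mathit{push}_2$ and remove $\$$ from the copy if it is on top. Then pop $\alpha_1$ entries and remember the last one.

  After $\alpha_2n$ letters, the remembered entry belongs to the only possible source. If $r\ge3$, exactly $n$ 1-stacks lie above the one with the new $\$$ on top, and none of them has $\$$ on top.

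- *Blocks $j=3,\dots,r$.* If $r\ge4$, begin with $\mathit{push}_3$. Perform $\mathit{pop}_2$ after every $\alpha_j$ letters. The block has length $\alpha_jn$ exactly when $\$$ appears on top. At that moment, if $r\ge4$, perform $\mathit{pop}_3$. This restores the $n$ copies for the next block.

Every $a_1$ that follows a different letter restarts the procedure. If any other letter violates the required form, or if $\bot$ would have to be popped, the system reports no source until the next restart. Leftover stack contents are never inspected, because no operation passes the newest $\bot$ or exposes a 1-stack below the one with the newest $\$$.

Every position after the remembered one has either been popped earlier or been left while reading $z$. One further control bit therefore records whether any of them is starred.

The system has exponentially many control states and stack symbols. Its order is 1, 2 or 3 for $r=2$, $r=3$ or $r\ge4$, respectively. The Büchi condition marks the resets. □

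Thm. 4.2 follows from the two lemmas and Thm. 3.1(2).

## 5 Lower Bounds

**Theorem 5.1.** *Satisfiability for* PDL[$L_w$] *is $\rho$-EXPTIME-hard.*

The proof has three parts. We first make the past of a path visible. We then locate one very distant point in that past. Finally we use this to compare consecutive configurations of an alternating machine.

A *constraint* is a formula imposed on all reachable states by the prefix $[\Sigma^*]$. When discussing a model, we consider only its reachable states.

### 5.1 Mirrors

We use propositions $s_1,\dots,s_r$, called *sorts*, and the programs

$$\sigma_i=a_i^{\alpha_i};s_i?\,.$$

States of sort 1 are *main* states, and states of sort 2 are *mirror* states. A *row* is a sequence $x_0,x_1,\dots$ of main states joined by $\sigma_1$-steps.

Let $\Pi$ be a finite set of propositions containing $s_1$. For each literal $\lambda$ over $\Pi$, take a fresh proposition $\lambda'$. For $2\le i\le r$ put

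$$\mathit{hit}_i=\langle\sigma_{i+1}^+\cdots\sigma_r^+\rangle s_1',\qquad \mathit{seen}(\lambda)=\langle\sigma_3^+\cdots\sigma_r^+\rangle\lambda',$$

where an empty composition is $\mathtt{tt}?$. We impose the following constraints.

- **(M1)** $s_i\to\langle\sigma_i\rangle\mathtt{tt}$ for $i\le r$, and $s_i\to\langle\sigma_{i+1}\rangle\mathtt{tt}$ for $i<r$.
- **(M2)** $s_1\wedge\lambda\to[L_w]\lambda'$ for each literal $\lambda$ over $\Pi$.
- **(M3)** $s_2\to\neg(\mathit{seen}(p)\wedge\mathit{seen}(\neg p))$ for each $p\in\Pi$.

**Lemma 5.2.** *In a model of (M1)–(M3), let $x_0,\dots,x_m$ be a row, let $1\le n\le m$, and let $z$ be reached from $x_m$ by $\sigma_2^n$.*

1. *$z\models\mathit{seen}(\lambda)$ iff $x_{m-n}\models\lambda$.*
2. *For $2\le i\le r$, every state reached from $z$ by $\sigma_3^n\cdots\sigma_i^n$ satisfies $\mathit{hit}_i$.*

*Proof.* By (M1), any of the paths in question can be completed to a path $\sigma_1^n\cdots\sigma_r^n$ from $x_{m-n}$. This path spells $w(n)$. Thus (M2) gives Part 2 and the "if" direction of Part 1. The other direction follows from (M3). □

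To construct models we use *standard trees*. Start with a leafless tree of main nodes labelled over $\Pi$. For $2\le i\le r$, recursively give every node of sort $i-1$ or $i$ three children of sort $i$. Each node has exactly one sort.

The edge into a node of sort $i$ is realised by a chain of $\alpha_i$ transitions labelled $a_i$. The inner states of the chain have no sort and are not counted as nodes. Thus $\sigma_i$ leads from a node exactly to its children of sort $i$. Finally, $\lambda'$ holds exactly at the states reachable by $L_w$ from a main node satisfying $\lambda$.

The *index* of a main node is the number of its consecutive main ancestors. The *depth* of a mirror node is its distance, in nodes, from its nearest main ancestor.

**Lemma 5.3.** *In a standard tree, let $u$ be reached from a main node $x$ of index $m$ by $\sigma_2^{n_2}\cdots\sigma_i^{n_i}$, where all $n_j\ge1$.*

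1. *$u\models\mathit{hit}_i$ iff $n_2=\dots=n_i\le m$.*
2. *If $i=2$, then $u\models\mathit{seen}(\lambda)$ iff $n_2\le m$ and the $n_2$-th ancestor of $x$ satisfies $\lambda$.*

*In particular, standard trees satisfy (M1)–(M3).*

*Proof.* Let $y$ be reached from $x$ by $\sigma_2^{n_2}\cdots\sigma_r^{n_r}$ with all $n_j\ge1$. Suppose a path from a main node to $y$ spells $w(n)$. Neighbouring blocks use different letters, so comparing blocks from the right gives $n_2=\dots=n_r=n$. The path must then start at the $n$-th ancestor of $x$, and $n\le m$. Conversely, these conditions provide such a path. Both parts follow. □

### 5.2 Measuring a Long Distance

**Lemma 5.4.** *For each $N\ge2$ there is a number $D\ge\exp_{\rho-1}(N)$, and a set of constraints computable in time polynomial in $N$, with the following properties. The constraints use fresh propositions, one of which is $\mathit{tick}$.*

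1. *In a model of these constraints and (M1)–(M3), let $x_0,\dots,x_m$ be a row and let $1\le n\le\min(m,D)$. A state reached from $x_m$ by $\sigma_2^n$ satisfies $\mathit{tick}$ iff $n=D$.*
2. *Every standard tree can be labelled with the fresh propositions so that the constraints hold.*

*Proof.* For $\rho=2$, put $C=2^N$ and use only constraint (R4) below. For $\rho\ge3$, we first attach the result of a computation to each mirror state.

*The machine.* Let $d=2^N$ and $P=2^d$. We use a deterministic Turing machine that does not depend on $N$. Cells $1,\dots,d$ of its tape hold two $d$-bit numbers $j$ and $x$ on separate tracks, and cell $d+1$ holds an end marker.

Let $\langle j,x\rangle$ be the configuration in which the head rests on cell 0 in an idle state, and cell 0 carries two flags. The flag *zero* says whether $j=0$, and the flag *equal* says whether $x=j$. The idle state changes nothing. The machine has two routines, each with its own start state:

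$$\begin{aligned}
\mathit{inc}&:\ \langle j,x\rangle\mapsto\langle (j+1)\bmod P,\ x\rangle,\\
\mathit{cyc}&:\ \langle j,x\rangle\mapsto\langle j,\ (x+1)\bmod (j+1)\rangle\qquad(x\le j).
\end{aligned}$$

Both take $O(d)$ steps. Choose a power of two $C=O(d)$ that exceeds both running times and $d+2$. Pad the tape with blanks and index its cells by $\mathbb Z_C$.

A *round* of a routine consists of $C$ steps. Step 0 replaces the idle state by the start state, and the other steps are moves of the machine. *Stage $\rho$* repeats rounds of $\mathit{inc}$. If $\rho=4$, *stage 3* repeats rounds of $\mathit{cyc}$.

Let $\Gamma$ be the set of cell contents, including head and state information. Step $t\in\mathbb Z_C$ of stage $i$ is described by a local rule $f_{i,t}:\Gamma^3\to\Gamma$, extended arbitrarily to illegal triples. The rule depends only on $i$ and on whether $t=0$.

*The constraints.* Fresh propositions encode the values $\mathit{val}\in\Gamma\cup\{\bot\}$, $\mathit{pos},\mathit{ph}\in\mathbb Z_C$ and $\mathit{dir}\in\{-1,0,1\}$. For $3\le i\le\rho$ we require the following.

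- **(R1)** Mirror states have $\mathit{pos}=\mathit{ph}=0$. Along a $\sigma_i$-step from a state of sort $i-1$ or $i$, $\mathit{ph}$ decreases by one, and $\mathit{pos}$ changes by the value of $\mathit{dir}$ at the target.

- **(R2)** Consider a state of sort $i$, or a state of sort $i-1$ satisfying $\mathit{hit}_{i-1}$. It has $\sigma_i$-successors with directions $-1,0,1$ and values $v_{-1},v_0,v_1$ such that either one of these values is $\bot$, or $\mathit{val}=f_{i,\mathit{ph}-1}(v_{-1},v_0,v_1)$.

- **(R3)** At a state of sort $\rho$ satisfying $\mathit{hit}_\rho$, $\mathit{val}$ is the content of cell $\mathit{pos}$ in $\langle0,0\rangle$.

The counters have $O(N)$ bits. Their updates can be specified bit by bit, so these constraints have polynomial size.

*The value at a mirror state.* Let $z$ be reached from $x_m$ by $\sigma_2^n$, where $1\le n\le m$ and $C\mid n$. Write $c_i(t)$ for the configuration after $t$ steps of stage $i$. Stage $\rho$ starts from $\langle0,0\rangle$. If $\rho=4$, stage 3 starts from $c_4(n)$.

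*Claim.* Let $3\le i\le\rho$ and $0\le e\le n$. If $y$ is reached from $z$ by $\sigma_3^n\cdots\sigma_{i-1}^n\sigma_i^e$, then $\mathit{val}(y)$ is the content of cell $\mathit{pos}(y)$ in $c_i(n-e)$.

We use downward induction on $i$, and for fixed $i$ on $e$. For $e=n$ and $i=\rho$, apply Lemma 5.2 and (R3). For $e=n$ and $i<\rho$, the claim is the case $(i+1,0)$.

For $e<n$, constraint (R2) applies to $y$. When $e=0$, this uses Lemma 5.2. By induction, the three successors carry the appropriate cells of $c_i(n-e-1)$, so none carries $\bot$. By (R1), $\mathit{ph}(y)-1\equiv n-e-1\pmod C$. Hence (R2) applies the correct local rule, which proves the claim.

Write $n=C\mu$ and $j=\mu\bmod P$. By the claim, $\mathit{val}(z)$ is cell 0 of

$$\langle j,0\rangle\quad\text{if }\rho=3,\qquad\qquad\langle j,\ \mu\bmod(j+1)\rangle\quad\text{if }\rho=4.$$

*The tick.* The last constraint runs a fixed deterministic finite automaton over these values.

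- **(R4)** Main and mirror states carry a counter modulo $C$ and a state of the automaton. At main states these are 0 and the initial state. Each $\sigma_2$-step increments the counter. If the counter becomes 0, the automaton reads $\mathit{val}$ at the target; otherwise it keeps its state. A mirror state satisfies $\mathit{tick}$ iff its counter is 0 and its automaton state is accepting.

For $\rho=2$, the automaton ignores the values and accepts after one step. Then $D=C=2^N$.

For $\rho=3$, it accepts on reading the flag *zero*. Then $D=CP\ge\exp_2(N)$.

For $\rho=4$, it accepts on reading *zero* if it has read *zero* before, and every letter from that previous occurrence up to, but excluding, the present letter carried *equal*. For $\mu=qP+j$ with $0\le j<P$, the flag *equal* is set iff $j+1$ divides $qP$. Let $\Lambda=\mathrm{lcm}(1,\dots,P)$. The automaton thus accepts at $\mu=(q+1)P$, for $q\ge1$, iff $\Lambda\mid qP$. Since $P\mid\Lambda$, it first accepts at $\mu=\Lambda+P$. By Thm. 3.1(5),

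$$D=C(\Lambda+P)\ge2^P=\exp_3(N).$$

This proves Part 1.

*Labelling a standard tree.* Let $\rho\ge3$. For $3\le i\le\rho$, give the three children of sort $i$ of each node the three directions, and define $\mathit{pos}$ and $\mathit{ph}$ by (R1).

Consider a mirror node $z$ whose depth $n$ is at most the index of its nearest main ancestor. Here $n$ need not be divisible by $C$. Call a node *live* if it is reached from such a $z$ by $\sigma_3^n\cdots\sigma_{i-1}^n\sigma_i^e$ with $3\le i\le\rho$ and $0\le e\le n$.

Define the values of live nodes from the bottom up. Use (R3) in the case $(\rho,n)$, and apply the local rule to the $\sigma_i$-children in the case $(i,e)$ with $e<n$. The case $(i,n)$ with $i<\rho$ is the case $(i+1,0)$. All other nodes receive $\bot$.

By Lemma 5.3, (R3) applies only to the nodes just labelled by it. Each instance of (R2) either is one of the defining equations or concerns children labelled $\bot$. Finally, for every $\rho$, (R4) determines the remaining labels from the top down. This proves Part 2. □

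### 5.3 Alternating Machines

*Proof (of Thm. 5.1).* By Thm. 3.1(3), it suffices to simulate an alternating machine with space bound $\exp_{\rho-1}(N)$ on a non-empty input $v$, where $N\ge|v|+2$ is polynomial in $|v|$. We assume that all computations reach a halting configuration. We also assume that every configuration has two successors, numbered 0 and 1. A halting configuration is its own successor.

Take $D$ from Lemma 5.4. Write each configuration as $\#$ followed by $D$ cells. Concatenating a computation gives a word $u_0u_1\cdots$, and we put $u_{-2}=u_{-1}=\#$. There are fixed functions $\mathit{next}_0,\mathit{next}_1$ such that, for $m>D$,

$$u_m=\mathit{next}_b(u_{m-D-2},u_{m-D-1},u_{m-D}),$$

where $b$ is the choice that produced the configuration containing $u_m$.

A main state carries a bit $b$ and a window $(u_{m-2},u_{m-1},u_m)$. We call the last component of the window its *symbol*. Let $\Pi$ contain the propositions for bits and windows, and a proposition $\mathit{root}$. The initial state must satisfy $s_1\wedge\mathit{root}\wedge[\sigma_1^+]\neg\mathit{root}$. Define

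$$\mathit{prev}(\lambda)=\big\langle(\sigma_2;(\neg\mathit{tick}\wedge\neg\mathit{seen}(\mathit{root}))?)^*;\ \sigma_2;\ \mathit{tick}?\big\rangle\,\mathit{seen}(\lambda).$$

Consider a row from the initial state. By Lemmas 5.2 and 5.4,

$$x_m\models\mathit{prev}(\lambda)\quad\text{iff}\quad m\ge D\text{ and }x_{m-D}\models\lambda.$$

Indeed, if $m<D$, every mirror path sees the root before it meets a tick. Otherwise its first tick is at depth $D$.

Besides (M1)–(M3) and the constraints of Lemma 5.4, we require the following of main states.

1. Each has exactly one window. A $\sigma_1$-step shifts the window by one position. It preserves $b$ unless the new symbol is $\#$.
2. The initial state has window $(\#,\#,\#)$, and the next $|v|$ symbols spell the input with the initial head and state. After that, $\neg\mathit{prev}(\neg\mathit{root})$ implies that the symbol is blank.
3. For each window $W$, $\mathit{prev}(\neg\mathit{root})\wedge\mathit{prev}(W)$ implies that the symbol is $\mathit{next}_b(W)$.
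4. No symbol contains a rejecting state. If the symbol contains a universal state, then for both bits the program $(\sigma_1;\neg\#?)^*;\sigma_1$ reaches a state with symbol $\#$ and that bit.

The resulting formula has polynomial size.

In any model, Conditions 1–3 ensure that every infinite row from the initial state spells a computation on $v$. Suppose $v$ is rejected. By (M1) and Condition 4, we can build a row that always proceeds to a configuration from which the machine rejects. This row reaches a rejecting state, a contradiction.

Conversely, suppose $v$ is accepted. Write an accepting computation tree symbol by symbol as a tree of main nodes. Extend it to a standard tree, and label it using Lemma 5.4(2). The result is a model. □

## 6 Returning Words

**Theorem 6.1.** *If $w$ is returning, satisfiability for* PDL[$L_w$] *is $\Sigma^1_1$-complete.*

Membership is standard [11, 9]. A satisfiable formula has a countable model, obtained by retaining one witness for each true diamond subformula at each retained state. Since $L_w$ is recursive, the existence of a countable system correctly labelled with subformulas is a $\Sigma^1_1$ statement.

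For hardness, fix $h\ge3$ with $a_h=a_1$. Put

$$\alpha=\alpha_1,\qquad\beta=\alpha_h,\qquad B=4\alpha,\qquad K=B^2,\qquad J=\beta K/\alpha.$$

For $c\in I=\{1,\ 2,\ B,\ K-1,\ B(K-1)\}$, let

$$S_c=\{c\alpha K^e\mid e\ge0\}.$$

We first force a proposition $T_c$ to hold at all mirror depths in $S_c$, as far as the row reaches back. We then use these distances to encode a grid.

### 6.1 Geometric Distances

Since $a_h=a_1$, the $h$-th block of $w(n)$ can itself be a row. Its length is proportional to $n$, and its own mirrors can measure pieces of it. We recognise $n\in S_c$ by cutting this row into $cJ$ pieces whose common length lies in $S_1$.

Let $\mathit{cut}\in\Pi$, let $\mathit{due}$ be fresh, and define

$$\begin{aligned}
\mathit{piece}&=(\sigma_1;\neg\mathit{cut}?)^*;\sigma_1;\mathit{cut}?,\\
\mathit{back}&=(\sigma_2;\neg\mathit{seen}(\mathit{cut})?)^*;\sigma_2;\mathit{seen}(\mathit{cut})?,\\
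g_1&=\langle\mathit{back}\rangle T_1,\qquad g_2=\langle\mathit{back};\mathit{back}\rangle T_2,\\
\mathit{split}_c&=\sigma_1;\mathit{cut}?;\ \mathit{piece};g_1?;\ \big(\mathit{piece};(g_1\wedge g_2)?\big)^{cJ-1}.
\end{aligned}$$

We impose (M1)–(M3) and, for all $c\in I$, the following constraints.

- **(U1)** $s_{h-1}\to\langle\sigma_1\rangle\mathit{cut}$, and $s_1\to\langle\sigma_1\rangle\mathit{cut}\wedge\langle\sigma_1\rangle\neg\mathit{cut}\wedge\langle\sigma_h\rangle\mathtt{tt}$.
- **(U2)** $s_1\wedge\langle\sigma_h^\alpha\rangle\mathit{hit}_h\to[\sigma_1^{\beta+1}]\mathit{due}$.
- **(U3)** $s_1\to[\sigma_2^{c\alpha}]T_c$.
- **(U4)** $s_2\wedge\langle\sigma_3^+\cdots\sigma_{h-1}^+;\mathit{split}_c\rangle\mathit{due}\to T_c$.

**Lemma 6.2.** *In a model of these constraints, let $x_0,\dots,x_m$ be a row, and let $n\in S_c$ with $n\le m$. Every state $z$ reached from $x_m$ by $\sigma_2^n$ satisfies $T_c$.*

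*Proof.* We use induction on the exponent $e$ in the definition of $S_c$, simultaneously for all $c$ and all rows. The case $e=0$ is (U3).

Let $n=c\alpha K^{e+1}$ and $\delta=\alpha K^e$. Put $\ell=\beta n/\alpha=cJ\delta$. From $z$, follow $\sigma_3^n\cdots\sigma_{h-1}^n$ to a state $u$. By (U1), there is a row $y_0,\dots,y_\ell$ that starts at a $\sigma_1$-successor of $u$ and has $\mathit{cut}$ exactly at the multiples of $\delta$.

Since $n\ge2\alpha$, we have $\ell-\beta-1\ge0$. Go from $u$ to $y_{\ell-\beta-1}$ and continue with $\sigma_h^\alpha$. This path has

$$\alpha(\ell-\beta)+\alpha\beta=\beta n$$

letters, all equal to $a_h$. Continuing with $\sigma_{h+1}^n\cdots\sigma_r^n$ therefore completes a path from $x_{m-n}$ that spells $w(n)$. By (M2) and (U2), $y_\ell$ satisfies $\mathit{due}$.

Now consider a mirror path from $y_{i\delta}$, where $1\le i\le cJ$. By Lemma 5.2, it first sees $\mathit{cut}$ at depth $\delta$. If $i\ge2$, it next sees $\mathit{cut}$ at depth $2\delta$. The induction hypothesis gives $T_1$ at depth $\delta$ and, for $i\ge2$, $T_2$ at depth $2\delta$. Thus all tests in $\mathit{split}_c$ succeed, and (U4) gives $T_c$ at $z$. □

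The constraints force nothing more. To show this, we form an *extended tree* by adding three rules to the recursive construction of a standard tree:

- every main node has two main children, exactly one of which satisfies $\mathit{cut}$;
- every main node has a child of sort $h$;
- every node of sort $h-1$ has a main child satisfying $\mathit{cut}$.

The main nodes now form a *top component*, which contains the root, and many *nested components*. Each nested component belongs to the nearest mirror node above it. Indices are counted within a component. The proof of Lemma 5.3 applies unchanged.

Let $T_c$ hold exactly at the mirror nodes with depth in $S_c$. In a nested component belonging to a mirror node of depth $n$, let $\mathit{due}$ hold exactly at the nodes of index $\beta n/\alpha$, if this is an integer.

**Lemma 6.3.** *The extended tree satisfies (M1)–(M3) and (U1)–(U4), however the main nodes are labelled with the remaining propositions of $\Pi$.*

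*Proof.* Only (U2) and (U4) need an argument.

Suppose a main node $y$ of index $j$ satisfies the premise of (U2). Then some word $w(n)$ with $n\ge1$ labels a path ending at a node reached from $y$ by $\sigma_h^\alpha\sigma_{h+1}^+\cdots\sigma_r^+$. The node $y$ cannot lie in the top component, since the whole path from the root would then have fewer than $r$ blocks.

So $y$ lies in a nested component. Comparing blocks from the right shows that this component belongs to a mirror node of depth $n$, and that $\alpha(j+1)+\alpha\beta=\beta n$. Hence $j+\beta+1=\beta n/\alpha$, as (U2) requires.

Now suppose the premise of (U4) holds at a mirror node of depth $n$. Then $\beta n/\alpha$ is the total length of $cJ$ pieces. By Lemma 5.3, each piece has length in $S_1$, and any two consecutive pieces have total length in $S_2$. By uniqueness of base-$K$ expansions, $K^e+K^{e'}=2K^f$ implies $e=e'$. All pieces therefore have the same length $\alpha K^e$. Thus $\beta n/\alpha=cJ\alpha K^e$, which gives $n=c\alpha K^{e+1}\in S_c$. □

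### 6.2 The Grid

*Proof (of Thm. 6.1, hardness).* Let $(\Theta,H,V,\theta_0)$ be an instance of the problem in Thm. 3.1(4). We represent the grid point $(i,j)$ by the row position

$$p(i,j)=\alpha(K^i+BK^j)=\alpha(B^{2i}+B^{2j+1}).$$

This map is injective. Add the tiles and the propositions $\mathit{root},\mathit{axis},\mathit{base},\mathit{flag}$ to $\Pi$, and put

$$\mathit{ago}_c(\lambda)=\langle\sigma_2^+\rangle(T_c\wedge\mathit{seen}(\lambda)).$$

The initial state must satisfy $s_1\wedge\mathit{root}\wedge[\sigma_1^*]\langle\sigma_1^+\rangle\mathit{flag}$. Besides the constraints of Sect. 6.1, we impose the following on main states.

- **(G1)** $\mathit{ago}_1(\mathit{root})\to\mathit{axis}$, and $\mathit{axis}\to[\sigma_1^{\alpha B}]\mathit{base}$.
- **(G2)** At most one tile holds, and $\mathit{ago}_B(\mathit{axis})$ implies that some tile holds.
- **(G3)** $\neg(\theta'\wedge\mathit{ago}_{K-1}(\theta))$ for $(\theta,\theta')\notin H$, and $\neg(\theta'\wedge\mathit{ago}_{B(K-1)}(\theta))$ for $(\theta,\theta')\notin V$.
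- **(G4)** $\mathit{base}\wedge\langle\sigma_2^+;\mathit{seen}(\mathit{flag})?;\sigma_2^*\rangle(T_{K-1}\wedge\mathit{seen}(\mathit{base}))\to\theta_0$.

*From a model to a tiling.* Choose a row from the initial state with infinitely many flags. By Lemmas 5.2 and 6.2, $\mathit{ago}_c(\lambda)$ holds at a position whenever $\lambda$ held at an earlier position whose distance lies in $S_c$.

Hence $\mathit{axis}$ holds at each position $\alpha K^i$, $\mathit{base}$ holds at each $p(i,0)$, and a unique tile $\tau(i,j)$ holds at each $p(i,j)$. We have

$$p(i+1,j)-p(i,j)\in S_{K-1},\qquad p(i,j+1)-p(i,j)\in S_{B(K-1)},$$

so (G3) enforces both matching relations. Infinitely many of the intervals $[p(i,0),p(i+1,0))$ contain a flag. For each of them, (G4) gives $\tau(i+1,0)=\theta_0$.

*From a tiling to a model.* Given a solution $\tau$, label the top component of the extended tree according to the index:

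- $\mathit{root}$ at 0 and $\mathit{axis}$ at each $\alpha K^i$;
- $\tau(i,j)$ at $p(i,j)$ and $\mathit{base}$ at $p(i,0)$;
- $\mathit{flag}$ at $p(i,0)$ iff $\tau(i+1,0)=\theta_0$.

These propositions hold nowhere else. By Lemma 5.3, $\mathit{ago}_c(\lambda)$ now says exactly that $\lambda$ held at a distance in $S_c$ within the same component. The initial condition, (G1) and (G2) follow.

For (G3), suppose $p(i',j')-p(i,j)=(K-1)\alpha K^e$. Then

$$B^{2i'}+B^{2j'+1}+B^{2e}=B^{2i}+B^{2j+1}+B^{2e+2}.$$

Since $B\ge4$, there are no carries, so both sides have the same multiset of exponents. The odd exponents give $j'=j$. The even ones give $i=e$ and $i'=e+1$. Thus only horizontal neighbours are at a distance in $S_{K-1}$. With the parities exchanged, the same argument shows that only vertical neighbours are at a distance in $S_{B(K-1)}$. Hence (G3) holds.

By the same calculation, the premise of (G4) holds only at a position $p(i+1,0)$ with a flag in $[p(i,0),p(i+1,0))$. That flag is at $p(i,0)$, so $\tau(i+1,0)=\theta_0$. Together with Lemma 6.3, this shows that the tree is a model. □

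This completes the proof of Thm. 4.1.

## 7 Conclusion and Further Work

For every lockstep program, both decidability and exact complexity can be read off the underlying word. The different behaviour of $a^nb^nc^n$ and $a^nb^na^n$ has a simple cause: in the second program, the final loop can serve as the first loop of a new execution. The hierarchy of decidable cases stops at four exponentials because a stack of order three can restore the loop count for every later block.

We have not treated loops over longer words, fixed separators between loops, or several lockstep programs in one logic. A classification of programs of the form $u_0v_1^nu_1\cdots v_k^nu_k$ would be a natural next step, since it would place $a^nba^n$ in the same picture.
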